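# Tight Bounds for Online Edge Coloring of Bipartite Multigraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Peng and Wajc showed that $\frac{e}{e-1}$ is the optimal competitive ratio for online edge coloring of bipartite graphs of unknown maximum degree $\Delta=\omega(\log n)$. Their algorithm needs every edge multiplicity to be $o(\Delta)$. For known $\Delta$, parallel edges provably make the problem harder. For unknown $\Delta$ and arbitrary multiplicities, no ratio below the greedy algorithm's $2$ appears to have been known.

We show that for unknown $\Delta$ parallel edges cost nothing: the optimal ratio is $\frac{e}{e-1}$ for all bipartite multigraphs. This follows from an online version of the Borodin–Kostochka–Woodall list coloring theorem. An edge can be colored from any list that is $\frac{e}{e-1}+\varepsilon$ times larger than the *current* degrees of its endpoints and at least logarithmic in size. The constant is tight even offline. We also determine the optimal ratio of online preemptive open shop scheduling with unboundedly many machines, a problem previously solved for two and three machines.

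## 1 Introduction

König's theorem states that the edges of a bipartite multigraph of maximum degree $\Delta$ can be properly colored with $\Delta$ colors. Galvin [14] proved that this remains true if each edge must take its color from its own list of $\Delta$ colors. Borodin, Kostochka and Woodall [7] showed that a list of size $\max\{d(u),d(v)\}$ suffices for the edge $uv$. Parallel edges are central to the applications. In a switch they are packets with the same input and output port [1]. In a preemptive open shop they are the units of work that a job needs on a machine [15].

Online, the greedy algorithm uses at most $2\Delta-1$ colors, and this cannot be improved when $\Delta$ is small [3]. The first results beating greedy under adversarial arrivals came for bipartite graphs in which the vertices of one side arrive one at a time.

**Theorem 1.1** ([12], informal). *Suppose that $\Delta=\omega(\log n)$ and all multiplicities are $o(\Delta)$. The optimal competitive ratio is $1+o(1)$ if $\Delta$ is known in advance, and $\frac{e}{e-1}+o(1)$ if it is not.*

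Schrijver asked about extensions to multigraphs (see the acknowledgements of [12]). For known $\Delta$, Naor, Srinivasan and Wajc [19] showed that the question is equivalent to rounding fractional matchings online. They gave a rounding scheme that keeps a $0.652$ fraction of every edge, and proved that no scheme keeps more than $2\sqrt2-2\approx0.828$.

For unknown $\Delta$ there are thus two separate obstacles. The missing degree bound costs a factor of $1.582$, and rounding costs at least $1.207$. Composing the fractional algorithm of [12] with the scheme of [19] gives a bound worse than greedy's. Even an optimal rounding scheme, used as a black box, would give no bound below $1.9$.

**Our focus.** We consider bipartite multigraphs with an *offline* side and an *online* side. Online vertices arrive one at a time with all their edges, which must be colored immediately and irrevocably. The input is fixed by an oblivious adversary, and neither $\Delta$ nor the multiplicities are known. We show that the second obstacle can be avoided entirely.

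### 1.1 Our Contributions

Throughout,
$$\alpha:=\frac{e}{e-1},\qquad D:=\left\lceil C\varepsilon^{-5}\ln(n/\varepsilon)\right\rceil .$$
Here $\varepsilon\in(0,1)$, $n\ge2$ is a known upper bound on the number of vertices, and $C$ is a sufficiently large absolute constant.

**Theorem 1.2.** *There is a polynomial-time randomized online algorithm that, with probability at least $1-1/n$, edge-colors any bipartite multigraph of unknown maximum degree $\Delta$ with at most $\lceil(\alpha+\varepsilon)\max\{\Delta,D\}\rceil$ colors. No online algorithm attains a constant smaller than $\alpha$.*

Given any lower bound $\Delta'=\omega(\log n)$ on $\Delta$, as in [12], we may let $\varepsilon\to0$ and obtain the ratio $\alpha+o(1)$.

Theorem 1.2 is a special case of our main result, which is local and allows arbitrary lists. For an edge $f=uv$ with online endpoint $v$, let $d(f)$ be the larger of the degrees of $u$ and $v$ *just after $v$ arrives*, counting multiplicities.

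**Theorem 1.3.** *Suppose that each edge $f$ arrives with a list $L(f)$ of colors satisfying*
$$|L(f)|\ \ge\ (\alpha+\varepsilon)\max\{d(f),D\}.$$
*There is a polynomial-time randomized online algorithm that, with probability at least $1-1/n$, properly colors every edge from its list. The constant $\alpha$ is best possible, even for an algorithm that sees the whole input in advance.*

To our knowledge, Theorem 1.3 is new even for simple graphs. To derive the upper bound of Theorem 1.2, give each arriving edge the list $\{1,\dots,\lceil(\alpha+\varepsilon)\max\{\Delta_{\rm now},D\}\rceil\}$, where $\Delta_{\rm now}$ is the current maximum degree.

Our third result concerns *online preemptive open shop scheduling*. Jobs arrive in a list, each with a processing time on each of $m$ machines. A job must be scheduled in full before the next is revealed. At any instant a job uses at most one machine and a machine serves at most one job. The goal is to minimize the makespan. The optimal ratio is $4/3$ for $m=2$ [10] and $27/19$ for $m=3$ [8]. For unboundedly many machines we know of no previous ratio below $2$.

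**Theorem 1.4.** *For every $\varepsilon>0$ and every $m$, online preemptive open shop scheduling has a deterministic $(\alpha+\varepsilon)$-competitive algorithm. For $m\ge2$, no randomized algorithm has ratio below $1/(1-(1-1/m)^m)$. Hence the infimum of the ratios achievable for all $m$ is exactly $\alpha$.*

Finally, Theorem 1.3 has no counterpart when edges arrive one by one. In that model, let $d(f)$ be the larger degree of an endpoint just after $f$ arrives. Greedy succeeds with lists of size $2d(f)-1$.

**Theorem 1.5.** *Under edge arrivals, lists of size $(2-\varepsilon)\max\{d(f),D\}$ do not suffice, even offline and even in simple bipartite graphs.*

**Remark 1.** Randomization is necessary in Theorem 1.3 (Observation 5.2).

**Remark 2.** We do not determine the exact open shop ratio for each fixed $m\ge4$, where a gap of $O(1/m)$ remains. The deterministic scheduler may use exponentially many preemptions. Our upper bounds do not cover non-bipartite multigraphs or edge arrivals.

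### 1.2 Techniques

**A relaxation by random matchings.** We never compute a fractional coloring and then round it. Instead, each color builds its own random *integral* matching. We ask that every edge be matched a prescribed number of times in expectation, summed over the colors of its list.

**Ranks and calibrated coins.** Each color gives the offline vertices independent random ranks, as in the RANKING algorithm [17]. An arriving vertex examines its neighbors by increasing rank and accepts a free one after a coin toss. The coin's bias is calibrated to give exactly the desired acceptance probability, as in online contention resolution [2, 13].

Such a bias exists only if both endpoints are free often enough. Without ranks, a union bound over the two endpoints gives the factor $2$. With ranks, we can load the low ranks more heavily, because they are examined while the online vertex is still likely to be free. An exponential load profile, like the one in the analysis of RANKING in [11], makes the two terms of the union bound sum to the same value at every rank. That value tends to $\alpha$.

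The argument needs only one fact about correlations: deleting an offline vertex never helps an online vertex get matched. This fact holds regardless of multiplicities.

**From matchings to colorings.** To color every edge, we run the relaxation in many short phases, each on the edges left uncolored so far. This follows the reductions of [5, 12, 19], adapted to current degrees.

### 1.3 Related Work

**Online edge coloring.** For simple graphs of known maximum degree $\Delta=\omega(\log n)$, a line of work [12, 18, 21] led to $(1+o(1))\Delta$ colors under edge arrivals [5], and then to a deterministic algorithm [6]. The paper [5] also gives list and local versions, which need the final degrees in advance. For multigraphs, Aggarwal et al. [1] studied random-order arrivals. The rounding scheme of [19] has since been revisited in [16].

**Online matching and scheduling.** Our deletion lemma is the standard monotonicity property of RANKING [4, 17], stated for greedy matching in an arbitrary fixed order. Our lower bound for open shops uses the geometric job sequence known from preemptive scheduling on parallel machines [9]. For simple graphs, the lower bound $\alpha$ is due to [12].

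## 2 A Relaxation by Random Matchings

In the relaxation, each edge $f$ arrives with a *mass* $x_f>0$ and a list $L(f)$. We use two kinds of colors.

- For edge coloring, lists are finite sets, $|L|$ is cardinality, and $\int dc$ denotes a sum over colors.
- For scheduling, colors are time instants, lists are intervals, and $|L|$ is length. All our integrands are then piecewise constant.

For $f=uv$ with online endpoint $v$, define its *load*
$$\ell(f):=\max\{\text{total mass at }u\text{ just after }v\text{ arrives},\ \text{total mass at }v\}.$$

An algorithm for the relaxation maintains online, for every color $c$, a random matching $M_c$ of edges whose lists contain $c$. The *coverage* of $f$ is
$$\int\Pr[f\in M_c]\,dc .$$
The goal is to give every edge $f$ coverage $x_f$. An edge may lie in several of the matchings.

Fix an integer $k\ge1$, the number of ranks, and set
$$\rho:=\frac{k}{k+1},\qquad \alpha_k:=\frac1{1-\rho^k},\qquad g_z:=\alpha_k\rho^z,\qquad G_z:=\frac1k\sum_{j=1}^z g_j\quad(z\in[k]).$$

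**Fact 2.1.** *We have $g_z+G_z=\alpha_k$ for all $z\in[k]$, and $G_k=1$. Moreover, $\alpha\le\alpha_k\le(1+1/k)\alpha$ and $g_z\ge1/2$.*

*Proof.* Since $\rho/(1-\rho)=k$, we have $G_z=\alpha_k(1-\rho^z)$. This gives the first two claims.

Next, $e^{-1}\le\rho^k\le e^{-k/(k+1)}$. By concavity, $1-e^{-s}\ge s(1-1/e)$ for $s\in[0,1]$. These inequalities give the bounds on $\alpha_k$. Finally, $g_z\ge\alpha/e>1/2$. ∎

## 3 The Online Algorithm for the Relaxation

The algorithm proceeds in *steps* $(f,z)$, one for each edge $f$ and rank $z$. Step $(f,z)$, where $f=uv$, is *available in color $c$* if at that moment all of the following hold:

- $c\in L(f)$;
- $u$ has rank $z$ in color $c$;
- neither $u$ nor $v$ is matched in $M_c$.

The step's *availability* and *target* are
$$a(f,z):=\int\Pr[(f,z)\text{ is available in }c]\,dc,\qquad r(f,z):=\frac{x_f\,g_z}{k}.$$
By Fact 2.1, $\sum_z r(f,z)=x_f$.

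> **Algorithm 1: Calibrated Ranking**
>
> For each color $c$ and offline vertex $u$, draw an independent uniform rank $y_{u,c}\in[k]$.
>
> On the arrival of $v$, for $z=1,\dots,k$, and for each edge $f$ at $v$ in a fixed order:
> 1. Obtain an estimate $\hat a(f,z)$ of $a(f,z)$.
> 2. Set $q(f,z):=\min\{1,\ r(f,z)/\hat a(f,z)\}$, with $q(f,z):=1$ if the estimate is $0$.
> 3. In each color $c$ in which $(f,z)$ is available, add $f$ to $M_c$ independently with probability $q(f,z)$.

The quantity $a(f,z)$ is determined by the input so far and the earlier biases $q$. It does not depend on the realized ranks or coins, and we require the same of the estimates. In the analysis, the biases are therefore fixed numbers, and different colors evolve independently.

An estimate is *$\delta$-accurate* if $a\le\hat a\le(1+\delta)a$. Exact computation gives $\delta=0$. Appendix A obtains accurate estimates in polynomial time.

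**Theorem 3.1.** *Suppose that $|L(f)|\ge\alpha_k\,\ell(f)$ for every edge $f$, and that all estimates are $\delta$-accurate. Then the coverage of every edge $f$ lies in $[x_f/(1+\delta),\,x_f]$.*

### 3.1 Basic properties of the algorithm

**Lemma 3.2.** *Fix a color $c$, an offline vertex $u$, an online vertex $v$, a rank $z$, and a moment of the execution. At that moment,*
$$\Pr[\,u\text{ is unmatched and }v\text{ is matched in }M_c\mid y_{u,c}=z\,]\ \le\ \Pr[\,v\text{ is matched in }M_c\,].$$

*Proof.* Toss one coin per step in advance. Fix these coins and all ranks other than that of $u$. Compare the *true run* with the *reduced run*, which skips the steps whose edge contains $u$ and uses the same coins. The reduced run does not depend on $y_{u,c}$.

We claim that for every value of $y_{u,c}$, the following hold after every step:

(a) every offline vertex other than $u$ that is matched in the true run is matched in the reduced run;

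(b) every online vertex that is matched in the reduced run is matched in the true run.

A step whose edge contains $u$ can only match $u$ and an online vertex in the true run. This preserves both statements.

Now consider a step with edge $u'v'$, where $u'\ne u$. Its list, rank and coin conditions hold in both runs or in neither. Assume that they hold.

- Suppose the true run adds the edge. Then $v'$ was unmatched in the true run, and by (b) also in the reduced run. So in the reduced run, either $u'$ was already matched or it becomes matched now. This preserves (a).
- Suppose the reduced run adds the edge. Then $u'$ was unmatched in the reduced run, and by (a) also in the true run. So in the true run, either $v'$ was already matched or it becomes matched now. This preserves (b).

This proves the claim. As long as $u$ is unmatched, the two runs coincide. So the left-hand side of the lemma is at most the probability that $v$ is matched in the reduced run. By (b), this is at most the right-hand side. ∎

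### 3.2 Bounding the availability

Step $(f,z)$ contributes
$$s(f,z):=q(f,z)\,a(f,z)$$
to the coverage of $f$. Whenever $\hat a(f,z)\ge a(f,z)$, we have $s(f,z)\le r(f,z)$.

**Lemma 3.3.** *If $|L(f)|\ge\alpha_k\ell(f)$ and every step before $(f,z)$ has $s\le r$, then $a(f,z)\ge r(f,z)$.*

*Proof.* Let $f=uv$ and $\ell=\ell(f)$. Take $c\in L(f)$ and condition on $y_{u,c}=z$. The step is unavailable in $c$ only if one of two events occurs.

*(i) The vertex $u$ is already matched.* Under the conditioning, this must have happened at an earlier step $(f',z)$, where $f'\ne f$ is an edge at $u$. Such a step adds its edge only when $y_{u,c}=z$, so the conditioning multiplies its probability by $k$. The edges $f'$ in question, including those parallel to $f$, have total mass at most $\ell-x_f$. Integrated over $c\in L(f)$, the conditional probability of (i) is therefore at most
$$\sum_{f'}k\,s(f',z)\ \le\ \sum_{f'}x_{f'}\,g_z\ \le\ (\ell-x_f)\,g_z .$$

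*(ii) The vertex $u$ is unmatched and $v$ is already matched.* By Lemma 3.2, the conditional probability of this event is at most the unconditional probability that $v$ is already matched. Every earlier step of $v$ has rank at most $z$. Integrated over all colors, this probability is at most
$$\sum_{f'\ni v}\ \sum_{j\le z}r(f',j)\ \le\ \ell\,G_z .$$

Since $\Pr[y_{u,c}=z]=1/k$ and $g_z+G_z=\alpha_k$, we conclude that
$$k\,a(f,z)\ \ge\ |L(f)|-(\ell-x_f)g_z-\ell G_z\ =\ |L(f)|-\alpha_k\ell+x_fg_z\ \ge\ k\,r(f,z).\qquad∎$$

*Proof of Theorem 3.1.* All estimates satisfy $\hat a\ge a$, so $s\le r$ at every step. By Lemma 3.3, $\hat a\ge a\ge r$ at every step. Hence $q=r/\hat a$, and
$$s=r\,a/\hat a\in[r/(1+\delta),\,r].$$
Summing over $z$ proves the theorem. ∎

### 3.3 Application to open shops

*Proof of the upper bound in Theorem 1.4.* Machines are the offline vertices and jobs are the online vertices. Each operation of positive length is an edge whose mass is its processing time.

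Let $\Delta_j$ be the largest job length or machine load among the first $j$ jobs, with $\Delta_0=0$. This is a lower bound on the optimal makespan of these jobs. Give the edges of job $j$ the list $(0,\alpha_k\Delta_j]$, and use exact estimates. By Theorem 3.1, every operation has coverage equal to its processing time.

We now replace probabilities by fractions of time. All instants in the block $B_j=(\alpha_k\Delta_{j-1},\alpha_k\Delta_j]$ lie in the same lists, so their matchings have the same distribution. We maintain a partition of each block into finitely many intervals, one for each outcome of the ranks and coins so far. The length of an interval is $|B_j|$ times the probability of its outcome.

- When a block first appears, cut it into $k^m$ equal intervals, one per rank vector.
- At step $(f,z)$, cut each interval in which the step is available in the proportion $q(f,z):1-q(f,z)$. Process operation $f$ during the first part.

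At every instant the running operations form a matching, so the schedule is feasible. The total time given to $f$ is its coverage $x_f$. Earlier jobs are never rescheduled, and the first $j$ jobs finish by time $\alpha_k\Delta_j$. By Fact 2.1, taking $k\ge\alpha/\varepsilon$ gives the ratio $\alpha+\varepsilon$. ∎

## 4 From Random Matchings to Edge Colorings

In this section we prove the upper bound of Theorem 1.3. Each phase uses Algorithm 1 to give coverage about $\eta$ to every uncolored edge. Because $\eta$ is small, few edges are matched twice. The uncolored degrees then fall by a factor of about $1-\eta$ per phase.

### 4.1 The coloring algorithm

Set
$$\eta:=\varepsilon/20,\qquad k:=\lceil1/\eta\rceil,\qquad \beta:=\alpha+\varepsilon,\qquad \lambda:=1-\eta+3\eta^2 .$$
Let $J$ be the least integer with $\lambda^J\le\eta$. Then $J=O(\eta^{-2})$, and $\lambda^j>\eta$ for $j<J$. For $0\le j<J$, let
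$$\pi_j:=(1+\eta)\,\alpha_k\,\eta\,\lambda^j/\beta .$$
By Fact 2.1 and $\eta\le1/20$,
$$\beta\sum_{j<J}\pi_j\ \le\ \frac{(1+\eta)^2}{1-3\eta}\,\alpha\ \le\ (1+6\eta)\alpha\ \le\ \beta-10\eta .$$
Thus $\pi_J:=1-\sum_{j<J}\pi_j$ satisfies $\pi_J\ge10\eta/\beta$.

> **Algorithm 2: Online List Edge Coloring**
>
> Put each color independently into class $j\in\{0,\dots,J\}$ with probability $\pi_j$. Let $L_j(f)$ be the part of $L(f)$ in class $j$. Keep an independent copy of Algorithm 1 for each phase $j<J$.
>
> On the arrival of $v$:
> 1. For $j=0,\dots,J-1$, pass the uncolored edges of $v$ to copy $j$, with masses $\eta$ and lists $L_j(f)$. If such an edge is added to one or more matchings $M_c$, color it with one of these colors.
> 2. Color each remaining edge $f$ of $v$ greedily from $L_J(f)$. If this is impossible, report failure.

Classes and ranks are drawn when first needed. Each color belongs to one class, and the edges colored $c$ in a phase form a subset of $M_c$. So the coloring is always proper.

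The copies compute their estimates by sampling, with the following guarantee, proved in Appendix A.

**Lemma 4.1.** *Fix an input for one copy that satisfies $|L_j(f)|\ge\alpha_k\ell(f)$ for all $f$. Its estimates can be computed online in polynomial time, independently of its actual ranks and coins, so that all of them are $\eta$-accurate with probability at least $1-1/(2nJ)$.*

Algorithm 2 therefore runs in time polynomial in $n$, the length of the input, and $1/\varepsilon$.

### 4.2 Analysis

Write $t(f):=\max\{d(f),D\}$, so that $|L(f)|\ge\beta\,t(f)$. Order the edges at each vertex by arrival, breaking ties in a fixed way. Let
$$\gamma:=\eta^5/8,\qquad \Sigma:=\sum_{d\ge1}e^{-\gamma\max\{d,D\}}\ \le\ (D+1/\gamma)\,e^{-\gamma D}.$$

Call the partition into classes *good* if every edge $f$ satisfies
$$|L_j(f)|\ge\alpha_k\eta\lambda^j\,t(f)\quad(j<J),\qquad\qquad |L_J(f)|\ge2\eta\,t(f).$$

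**Lemma 4.2.** *The partition is good with probability at least $1-n(J+1)\Sigma$.*

*Proof.* For $j<J$, the variable $|L_j(f)|$ is binomial. Its mean is at least $(1+\eta)\alpha_k\eta\lambda^jt(f)$, which is at least $\eta^2t(f)$. Falling below the required value is a relative deviation of at least $\eta/(1+\eta)\ge\eta/2$. By Lemma B.1, this has probability at most $e^{-\eta^4t(f)/8}\le e^{-\gamma t(f)}$.

For class $J$, the mean is at least $10\eta t(f)$, and the same bound follows.

If $f$ is the $d$-th edge of its offline endpoint, then $t(f)\ge\max\{d,D\}$. A union bound over offline vertices, positions $d$ and classes completes the proof. ∎

Let $H_j$ be the multigraph of edges that are not colored in phases $0,\dots,j-1$. It is determined by the partition and the randomness of those phases. In particular, it is independent of the randomness of phase $j$.

Call $H_j$ *sparse* if, for every vertex $w$ and every $d$, it contains at most $\lambda^j\max\{d,D\}$ of the first $d$ edges of $w$. The input $H_0$ is sparse.

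**Lemma 4.3.** *Let $j<J$. Condition on a good partition and on an outcome of phases $0,\dots,j-1$ for which $H_j$ is sparse. Then $H_{j+1}$ is sparse with probability at least $1-n\Sigma-1/(2nJ)$.*

*Proof.* By sparsity, every edge $f$ of $H_j$ has load $\ell(f)\le\eta\lambda^jt(f)$ in the input of copy $j$. As the partition is good, $|L_j(f)|\ge\alpha_k\ell(f)$.

By Lemma 4.1, all estimates are $\eta$-accurate except with probability $1/(2nJ)$. Condition on such estimates. The matchings $M_c$ of this phase are now independent. By Theorem 3.1, every edge of $H_j$ has coverage at least $\eta/(1+\eta)$.

Fix $w$ and $d$, and let $t=\max\{d,D\}$. Let $F$ consist of the edges of $H_j$ among the first $d$ edges of $w$, so that $|F|\le\lambda^jt$. Each matching contains at most one edge of $F$. Hence, for every $F'\subseteq F$,
$$\Pr[\text{no edge of }F'\text{ is colored in phase }j]=\prod_c\Big(1-\sum_{f\in F'}\Pr[f\in M_c]\Big)\le p^{|F'|},$$
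where $p:=e^{-\eta/(1+\eta)}\ge1/2$. We also have
$$(1+\eta^2)\,p\ \le\ e^{-\eta+2\eta^2}\ \le\ \lambda .$$

Apply Lemma B.2 with $R=p\lambda^jt$ and $\theta=\eta^2$. The probability that more than $\lambda^{j+1}t$ edges of $F$ stay uncolored is at most
$$\exp(-\eta^4p\lambda^jt/3)\ \le\ e^{-\gamma t}.$$
Summing over $w$ and $d$ gives at most $n\Sigma$. ∎

*Proof of the upper bound in Theorem 1.3.* By Lemmas 4.2 and 4.3, the partition is good and $H_J$ is sparse, except with probability at most
$$n(2J+1)\Sigma+\frac1{2n}.$$
We have $\Sigma\le(2/\gamma)\,e^{-\gamma D/2}$, and $J/\gamma=O(\varepsilon^{-7})$. Also $n/\varepsilon\ge2$. So for a sufficiently large constant $C$ in the definition of $D$, the failure probability is at most $1/n$.

Suppose the partition is good and $H_J$ is sparse. When an edge $f$ reaches the greedy step, each of its endpoints has at most $\lambda^Jt(f)\le\eta t(f)$ edges of $H_J$ so far, including $f$. Thus fewer than $2\eta t(f)\le|L_J(f)|$ colors of class $J$ are blocked, and $f$ is colored. ∎

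In Theorem 1.2 there are no prescribed lists, so after a failure the algorithm can continue greedily with new colors.

## 5 Lower Bounds

### 5.1 Matching lower bound for vertex arrivals

The following lemma holds for every schedule, whether or not it was produced online.

**Lemma 5.1.** *Let $N\ge m\ge2$, $K>0$ and $\kappa=1-1/m$. For $j\in[N]$, let job $j$ have length $t_j=K\kappa^{-j}$, divided equally among $m$ machines. Then $\Delta_j=t_j$. Moreover, in any schedule, if $T_j$ is the total time during which at least one of the jobs $1,\dots,j$ runs, then*
$$\sum_{j=N-m+1}^{N}T_j\ \ge\ \frac{1-\kappa^N}{1-\kappa^m}\sum_{j=N-m+1}^{N}t_j .$$

*Proof.* After $j$ jobs, each machine has load $\frac1m\sum_{i\le j}t_i\le t_j$. So $\Delta_j=t_j$.

The instants used by job $j$ but by no earlier job have total length $T_j-T_{j-1}$, where $T_0=0$. At each of them at most $\min\{m,N-j+1\}$ jobs run. Therefore
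$$\sum_{j=1}^Nt_j\ \le\ \sum_{j=1}^N(T_j-T_{j-1})\min\{m,N-j+1\}\ =\sum_{j=N-m+1}^NT_j .$$
Summing the two geometric series gives the claim. ∎

*Proof of the lower bounds in Theorems 1.2–1.4.* The optimal makespan of the first $j$ jobs is $\Delta_j$ [15]. The input may end after any job, so a $\beta$-competitive algorithm has $\mathbb E[T_j]\le\beta t_j$ for all $j$. Lemma 5.1 with $N\to\infty$ gives $\beta\ge1/(1-\kappa^m)$. This proves the lower bound in Theorem 1.4.

For edge coloring, take $K$ to be a multiple of $m(m-1)^N$. All processing times are then integers, and the instance is a multigraph on $m+N$ vertices. A proper coloring is a schedule in which $T_j$ is the number of colors used on the first $j$ online vertices. Letting $K\to\infty$ makes $D$ and any other additive term negligible.

Fix $\beta<\alpha$. For large $m$, $N$ and $K$, Lemma 5.1 shows that no coloring has $T_j\le\lceil\beta t_j\rceil$ for all of the last $m$ values of $j$. An online algorithm that met this bound with probability $1-1/n$ on each input would meet all $m$ bounds with positive probability, since $n>m$. This proves the lower bound in Theorem 1.2. The same instance with lists $\{1,\dots,\lceil\beta t_j\rceil\}$ has no list coloring at all, which proves the lower bound in Theorem 1.3. ∎

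With arbitrary lists, deterministic algorithms cannot beat greedy. For edge arrivals, compare [6, Appendix A.1].

**Observation 5.2.** *For every $d\ge2$, every deterministic online algorithm fails on some input with one-sided arrivals, $O(d^2)$ vertices, maximum degree $d$, and lists of size $2d-2$.*

*Proof.* Give each of the offline vertices $u_1,\dots,u_d$ its own $d-1$ online neighbors of degree one, with arbitrary lists of size $2d-2$. Let $R$ be a set of $d-1$ new colors.

Now let a vertex $v$ adjacent to all the $u_i$ arrive. The list of $u_iv$ consists of $R$ and the $d-1$ colors already used at $u_i$. The $d$ edges of $v$ would need distinct colors from $R$, which is impossible. ∎

### 5.2 Lower bound for edge arrivals

*Proof of Theorem 1.5.* Let $S=\lceil7D/\varepsilon\rceil$, and take vertices $u_1,\dots,u_S$ and $v_1,\dots,v_S$. Give each $w\in\{u_i,v_i\}$ a private set $P(w)$ of $\lceil(2-\varepsilon)\max\{i,D\}\rceil$ colors. The edges arrive in two stages.

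1. Each $w\in\{u_i,v_i\}$ receives $i$ edges to new leaves, all with list $P(w)$.
2. The edges $u_iv_j$ arrive in nondecreasing order of $i+j$, with lists $P(u_i)\cup P(v_j)$.

Just after $u_iv_j$ arrives, both its endpoints have degree exactly $i+j$. So every list has the required size.

A color of $P(w)$ appears only in lists of edges at $w$, and can therefore be used at most once. The graph has $2S^2+S$ edges. The number of colors is at most
$$(2-\varepsilon)S(S+1)+2S(2D+1),$$
which is smaller than $2S^2+S$ because $\varepsilon S\ge4D+3$. Hence no proper list coloring exists.

The graph is simple and bipartite, and has $O(D^2/\varepsilon^2)$ vertices. This is at most $n$ once $n$ is large in terms of $\varepsilon$. ∎

## Appendix A: Omitted Proof of Section 4

*Proof of Lemma 4.1.* Consider the $i$-th step $(f,z)$ of the copy. One *trial* picks a uniform color $c\in L_j(f)$ and simulates that color from the beginning, with fresh ranks and coins and the biases already fixed. The trial succeeds if $(f,z)$ is available. Its success probability is $a(f,z)/|L_j(f)|$.

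Run
$$\left\lceil96\,k\,\eta^{-3}\,|L_j(f)|\,\ln(8nJi^2)\right\rceil$$
independent trials. Let $\hat a(f,z)$ be the fraction of successes multiplied by $|L_j(f)|/(1-\eta/4)$. If the list is empty, set the estimate to $0$. This takes polynomial time and uses none of the actual ranks or coins.

Suppose all earlier estimates are $\eta$-accurate. By Lemma 3.3 and Fact 2.1,
$$a(f,z)\ \ge\ r(f,z)\ \ge\ \eta/(2k).$$
By Lemma B.1, the fraction of successes is within a factor $1\pm\eta/4$ of its mean, except with probability $1/(4nJi^2)$. In that case the estimate is $\eta$-accurate, since $(1+\eta/4)/(1-\eta/4)\le1+\eta$.

The probability that some estimate is the first inaccurate one is thus at most $\sum_i1/(4nJi^2)\le1/(2nJ)$. ∎

## Appendix B: Useful Probabilistic Inequalities

**Lemma B.1** (Chernoff). *If $X$ is binomial with mean $\mu$ and $\theta\in[0,1]$, then*
$$\Pr[X\le(1-\theta)\mu]\le e^{-\theta^2\mu/2}\qquad\text{and}\qquad\Pr[X\ge(1+\theta)\mu]\le e^{-\theta^2\mu/3}.$$

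**Lemma B.2** (cf. [20]). *Let $(X_f)_{f\in F}$ be indicator variables with $\Pr[X_f=1\text{ for all }f\in F']\le p^{|F'|}$ for every $F'\subseteq F$. Let $X=\sum_fX_f$, $R\ge p|F|$ and $\theta\in[0,1]$. Then*
$$\Pr[X\ge(1+\theta)R]\le e^{-\theta^2R/3}.$$

*Proof.* Expanding the product gives
$$\mathbb E\,(1+\theta)^X=\mathbb E\prod_f(1+\theta X_f)\le(1+\theta p)^{|F|}\le e^{\theta R}.$$
Apply Markov's inequality, and use $(1+\theta)\ln(1+\theta)-\theta\ge\theta^2/3$. ∎
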